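\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\Ke}{\mathcal K_e^n}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J_\alpha}
\newcommand{\dH}{\,d\mathcal H^{n-1}}
\newcommand{\comb}[3]{{#1}^{1-#3}{#2}^{#3}}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{center}
{\Large\bfseries A short approach to logarithmic Brunn--Minkowski rigidity and logarithmic Minkowski problems for geometric functionals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\noindent{\bfseries Abstract} Liu, Lu, and Sun recently proved logarithmic Brunn--Minkowski inequalities, with equality conditions, for the first Dirichlet eigenvalue, spectral zeta functions, torsional rigidity, and chord integrals, and solved the four associated even logarithmic Minkowski problems. We give a simpler proof of their theorems in full. All four equality conditions come from one observation: a Gaussian weight can be raised outside the logarithmic combination of the two bodies without losing log-concavity. For the Minkowski problems, concavity reduces the variation formulas to one-sided bounds, which follow from trial functions on an arbitrary origin-symmetric convex body.

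\vskip 20pt
\section{\bf Introduction}

We work in $\R^n$ with $n\geqslant2$. A \emph{convex body} is a compact convex set having interior points, and $\Ke$ is the family of those that are symmetric about the origin. Let $h_K$ be the support function of $K$. For $K,L\in\Ke$ and $0<\theta<1$, put
\[
 \comb KL\theta=\{x\in\R^n:x\cdot u\leqslant h_K(u)^{1-\theta}h_L(u)^\theta\text{ for all }u\in\Sph\}.
\]
The logarithmic Brunn--Minkowski inequality for volume reads
\begin{equation}\label{eq:volume}
 |\comb KL\theta|\geqslant|K|^{1-\theta}|L|^\theta .
\end{equation}
B\"or\"oczky--Lutwak--Yang--Zhang \cite{BLYZ12} conjectured it in 2012 and proved it in the plane. Saroglou \cite{Sar} showed that its validity in all dimensions extends it to even log-concave measures. A proof in all dimensions is given in the recent preprint \cite{OpenAI}. The companion question of prescribing the cone-volume measure, the logarithmic Minkowski problem, was settled for even data in \cite{BLYZ13}.

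Both topics have counterparts for other functionals. Let $\lambda_1(K)<\lambda_2(K)\leqslant\cdots$ be the Dirichlet eigenvalues of $-\Delta$ on $\intt K$, and let $u_K\in H_0^1(\intt K)$ solve $-\Delta u_K=1$. Besides $\lambda_1$, we consider the \emph{spectral zeta function}, the \emph{torsional rigidity}, and the \emph{chord integral},
\[
 \zeta_\sigma(K)=\sum_{j\geqslant1}\lambda_j(K)^{-\sigma},\qquad
 \tau(K)=\int_Ku_K\,dx,\qquad
 I_q(K)=\int|K\cap\ell|^q\,d\ell .
\]
The last integral is over lines, with the invariant measure for which $I_1$ is volume. Throughout, $\sigma>\frac n2$ and $1<q<n+1$. The corresponding cone measures $\lambda_1(K,\cdot)$, $\zeta_\sigma(K,\cdot)$, $\tau(K,\cdot)$, and $G_q(K,\cdot)$ are recalled in Section~\ref{sec:functionals}.

The passage from Gaussian inequalities to eigenvalue inequalities goes back to Brascamp and Lieb \cite{BL}. Faifman and Polterovich \cite{FP} used it to prove the log-convexity of $\lambda_1$ under positive definite linear deformations. Variation formulas and Minkowski problems were studied by Jerison \cite{Jerison} for $\lambda_1$, by Colesanti and Fimiani \cite{CF} for $\tau$, and by Lutwak--Xi--Yang--Zhang \cite{LXYZ} for $I_q$. Crasta and Fragal\`a \cite{CrF} raised the logarithmic questions for $\lambda_1$ and $\tau$, and Langharst and Ulivelli \cite{LU} found a sufficient condition for existence in these two cases.

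Starting from \eqref{eq:volume}, Liu, Lu, and Sun \cite{LLS} obtained the following three theorems. Here $K^m$ is the $m$th Cartesian power of $K$.

\begin{theorem}\label{thm:transfer}
Fix $\beta\in\R$, positive integers $m_j$, and even convex functions $\psi_j:\R^{nm_j}\to(-\infty,+\infty]$. Assume that
\[
 H_K(t)=t^\beta\lim_{j\to\infty}\int_{(K/\sqrt t)^{m_j}}e^{-\psi_j(x)}\,dx
\]
exists in $(0,\infty)$ for all $K\in\Ke$ and $t>0$. Let $K,L\in\Ke$, $0<\theta<1$, and $M=\comb KL\theta$.
\begin{enumerate}
\item[(i)] If $\alpha\in\R$ and $\J(D)=\int_0^\infty t^{\alpha-1}H_D(t)\,dt$ is finite for all $D\in\Ke$, then
\[
 \J(M)\geqslant\J(K)^{1-\theta}\J(L)^\theta .
\]
Equality holds exactly when there are $r,s>0$ with $H_L(rt)=sH_K(t)$ and $H_M(r^\theta t)=s^\theta H_K(t)$ for all $t>0$.
\item[(ii)] If $\Lambda(D)=-\lim_{t\to\infty}t^{-1}\log H_D(t)$ exists in $(0,\infty)$ for all $D\in\Ke$, then $\Lambda(M)\leqslant\Lambda(K)^{1-\theta}\Lambda(L)^\theta$.
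\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:logbm}
For $K,L\in\Ke$ and $0<\theta<1$,
\begin{align*}
 \lambda_1(\comb KL\theta)&\leqslant\lambda_1(K)^{1-\theta}\lambda_1(L)^\theta,\\
 F(\comb KL\theta)&\geqslant F(K)^{1-\theta}F(L)^\theta\qquad\text{for }F=\zeta_\sigma,\ \tau,\ I_q .
\end{align*}
Each of the four inequalities is an equality exactly when $K$ and $L$ are dilates.
\end{theorem}

\begin{theorem}\label{thm:mink}
Choose a row of the table below, and let $\mu\neq0$ be a finite even Borel measure on $\Sph$. Then $\mu$ is the cone measure of some $K\in\Ke$ if and only if
\[
 \mu(\Sph\cap\xi)<c_k\,\mu(\Sph)
\]
for every subspace $\xi$ of dimension $k\in\{1,\ldots,n-1\}$. There is at most one such $K$.
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccc}
\toprule
Functional $F$ & Degree $d$ & Cone measure & $c_k$\\
\midrule
$\lambda_1$ & $-2$ & $\lambda_1(K,\cdot)$ & $1$\\
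$\zeta_\sigma$ & $2\sigma$ & $\zeta_\sigma(K,\cdot)$ & $1-\frac{n-k}{2\sigma}$\\
$\tau$ & $n+2$ & $\tau(K,\cdot)$ & $\frac{k+2}{n+2}$\\
$I_q$ & $n+q-1$ & $G_q(K,\cdot)$ & $\frac{k+\min\{k,q-1\}}{n+q-1}$\\
\bottomrule
\end{tabular}
\end{center}
\vskip 5pt

Sufficiency in the last row was first proved in \cite{LXYZ}.

Our purpose is to prove these theorems more simply. We use no result of \cite{LLS}. Like that paper, we take \eqref{eq:volume} as the starting point. This input is unavoidable, since it is the limit $q\to1$ of Theorem~\ref{thm:logbm}. Theorem~\ref{thm:transfer} and the non-strict inequalities already have short proofs in \cite{LLS}, and for these we keep that argument. Most of the work there lies in the equality conditions and in the variation formula for $\zeta_\sigma$, and we replace both parts.

\emph{Equality conditions.} In \cite{LLS}, equality is analyzed by perturbing Gaussian weights with test functions. Large-time expansions to first order in $1/t$ then give identities between measures, whose supports are compared. One such argument treats ground states, and another treats chord integrals. We keep the idea of changing the weight, but make a single explicit change: for $M=\comb KL\theta$, we multiply the kernel by
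\[
 w(x,y)=\exp\Bigl(\frac{\dist(x-y,2M)^2}{4t}\Bigr).
\]
This preserves log-concavity and does not affect the integral for $M$. Unless $K=L$, it increases the integral for $K$ or for $L$. Strictness follows for all four functionals.

\emph{Variation formulas.} In \cite{LLS}, the formula for $\zeta_\sigma$ is obtained from the perturbation theory of multiple eigenvalues on smooth bodies, a weak continuity theorem for $\zeta_\sigma(K,\cdot)$, a mean value formula, and the almost everywhere differentiation of Wulff shapes. The other three formulas are quoted from \cite{Jerison,CF,LXYZ}. We need none of this. Theorem~\ref{thm:logbm} makes the function to be differentiated concave, so a lower bound for its right derivative suffices, and trial functions provide one. What remains is the variational method of \cite{BLYZ13} as adapted in \cite{LLS}, with Fatou's lemma replacing the uniform estimate on neighborhoods of subspaces.

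Section~\ref{sec:prelim} lists the facts that we quote. Section~\ref{sec:ineq} contains the proof of Theorem~\ref{thm:transfer} and the four inequalities, and Section~\ref{sec:equality} their equality conditions. Theorem~\ref{thm:mink} is reduced to three conditions in Section~\ref{sec:principle}, and these are checked in Section~\ref{sec:mink}.

\vskip 20pt
\section{\bf Preliminaries}\label{sec:prelim}

\subsection{Wulff shapes}
Our reference for convex bodies is \cite{Schneider}. If $f$ is an even function on $\Sph$ lying between two positive constants, continuous or not, its Wulff shape
\[
 [f]=\{x\in\R^n:x\cdot u\leqslant f(u)\text{ for all }u\in\Sph\}
\]
belongs to $\Ke$ and satisfies $h_{[f]}\leqslant f$. Also $[h_K]=K$. We use \eqref{eq:volume} in the following form.

\begin{theorem}[{\cite[Theorem~1.1]{OpenAI} with \cite[Theorem~3.1]{Sar}}]\label{thm:input}
Let $A,B$ be origin-symmetric convex bodies in $\R^N$, let $0<\theta<1$, and let $\psi:\R^N\to(-\infty,+\infty]$ be even and convex. Then
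\[
 \int_{\comb AB\theta}e^{-\psi}\geqslant\Bigl(\int_Ae^{-\psi}\Bigr)^{1-\theta}\Bigl(\int_Be^{-\psi}\Bigr)^\theta .
\]
\end{theorem}

Let $M=\comb KL\theta$. Testing against vectors of $(\R^n)^m$ with a single nonzero block shows that $\comb{(K^m)}{(L^m)}\theta\subseteq M^m$. Hence, for even convex $\psi$ on $\R^{nm}$,
\begin{equation}\label{eq:power}
 \int_{M^m}e^{-\psi}\geqslant\Bigl(\int_{K^m}e^{-\psi}\Bigr)^{1-\theta}\Bigl(\int_{L^m}e^{-\psi}\Bigr)^\theta .
\end{equation}

\subsection{The functionals and their cone measures}\label{sec:functionals}
For $F$ and $d$ as in the table, $F^{1/d}$ is increasing under inclusion and homogeneous of degree one. The series for $\zeta_\sigma$ converges by Weyl's law. Let $\{\phi_j\}$ be a real orthonormal Dirichlet eigenbasis of $L^2(K)$. The first eigenvalue is simple, and we take $\phi_1>0$. We use the classical formulas
\begin{gather}
 \tau(K)=\max_{v\in H_0^1(\intt K)}\int_K(2v-|\nabla v|^2)=\sum_j\frac1{\lambda_j}\Bigl(\int_K\phi_j\Bigr)^2,\label{eq:torsion}\\
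 I_q(K)=\kappa\int_{K^2}|x-y|^{-\gamma}\,dx\,dy,\qquad\gamma=n+1-q,\quad\kappa=\frac{q(q-1)}{n\omega_n},\label{eq:riesz}
\end{gather}
where $\omega_n$ is the volume of the unit ball. For \eqref{eq:riesz}, see \cite[(14.25)]{Santalo}. Note that $0<\gamma<n$.

Almost every point of $\partial K$ has a unique outer unit normal $\nu$. Since $K$ is convex, $\phi_j$ and $u_K$ lie in $H^2\cap H_0^1$ \cite[Theorem~3.2.1.2]{Grisvard}. Their gradients therefore have traces in $L^2(\partial K)$, and these are parallel to $\nu$. (Traces are limits along almost every ray from the origin, so they agree with the nontangential limits often used for $\nabla u_K$.) For $F=\lambda_1,\zeta_\sigma,\tau,I_q$, let $\rho(x)$, $x\in\partial K$, be respectively
\[
 |\partial_\nu\phi_1|^2,\qquad
 \sigma\sum_j\lambda_j^{-\sigma-1}|\partial_\nu\phi_j|^2,\qquad
 |\partial_\nu u_K|^2,\qquad
 2\kappa\int_K|x-y|^{-\gamma}\,dy,
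\]
and for Borel sets $\omega\subseteq\Sph$ put
\begin{equation}\label{eq:cone}
 m_K(\omega)=\int_{\nu^{-1}(\omega)}(x\cdot\nu)\,\rho\dH .
\end{equation}
By definition, $m_K$ is $\lambda_1(K,\cdot)$, $\zeta_\sigma(K,\cdot)$, $\tau(K,\cdot)$, and $(n+q-1)G_q(K,\cdot)$ in the four cases. For $K\in\Ke$, both $\rho$ and $m_K$ are even. For the spectral functionals, this is because the sum of $|\partial_\nu\phi_j|^2$ over an eigenspace does not depend on the orthonormal basis.

\subsection{Heat kernels}
Let $p_t(x,y)=(4\pi t)^{-n/2}e^{-|x-y|^2/(4t)}$. The Dirichlet heat kernel of $D\in\Ke$,
\[
 k_t^D(x,y)=\sum_je^{-t\lambda_j(D)}\phi_j(x)\phi_j(y),
\]
is strictly positive for $x,y\in\intt D$; see \cite{Davies}. We call the even log-concave function
\[
 \pi_{t,j}(x_0,\ldots,x_j)=\prod_{i=1}^jp_{t/j}(x_{i-1},x_i)
\]
a \emph{chain} with endpoints $x_0,x_j$. The product formula \cite[(6.4)]{BL} states that, for fixed endpoints $x,y\in\intt D$,
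\begin{equation}\label{eq:chain}
 k_t^D(x,y)=\lim_{j\to\infty}\int_{D^{j-1}}\pi_{t,j}(x,x_1,\ldots,x_{j-1},y)\,dx_1\cdots dx_{j-1}.
\end{equation}
These integrals are at most $p_t(x,y)$, so the convergence is bounded.

\vskip 20pt
\section{\bf The logarithmic Brunn--Minkowski inequalities}\label{sec:ineq}

This section follows \cite{LLS}. Here and in the next section, $M=\comb KL\theta$.

\subsection{The transfer principle}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Apply \eqref{eq:power} to $K/\sqrt{t_0}$, $L/\sqrt{t_1}$, and $\psi_j$. In the limit,
\begin{equation}\label{eq:joint}
 H_M(t_0^{1-\theta}t_1^\theta)\geqslant H_K(t_0)^{1-\theta}H_L(t_1)^\theta\qquad(t_0,t_1>0).
\end{equation}
For (ii), put $t_0=t/\Lambda(K)$ and $t_1=t/\Lambda(L)$, take logarithms, divide by $t$, and let $t\to\infty$.

For (i), we run the standard proof of the one-dimensional Pr\'ekopa--Leindler inequality (see \cite{Gardner}). The positive function $f_D(x)=e^{\alpha x}H_D(e^x)$ has integral $\J(D)$. It is log-concave by \eqref{eq:joint} with $K=L=D$, hence continuous. So there is an increasing $C^1$ bijection $x_D:(0,1)\to\R$ with $f_D(x_D)x_D'=\J(D)$. Put $x=(1-\theta)x_K+\theta x_L$. By \eqref{eq:joint} and $x'\geqslant(x_K')^{1-\theta}(x_L')^\theta$,
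\[
 \J(M)=\int_0^1f_M(x)x'\geqslant\int_0^1\bigl(f_K(x_K)x_K'\bigr)^{1-\theta}\bigl(f_L(x_L)x_L'\bigr)^\theta=\J(K)^{1-\theta}\J(L)^\theta .
\]
If equality holds, both pointwise inequalities are equalities. Then $x_L=x_K+\log r$ for some $r>0$, and with $c=\J(L)/\J(K)$,
\[
 f_L(y+\log r)=cf_K(y),\qquad f_M(y+\theta\log r)=c^\theta f_K(y)\qquad(y\in\R).
\]
These are the stated identities with $s=cr^{-\alpha}$. Conversely, integrating such a pair of identities gives equality.
\end{proof}

\subsection{The four inequalities}\label{sec:four}
For $D\in\Ke$, set
\[
 Z_D(t)=\int_{D^2}(k_{t/2}^D)^2=\sum_je^{-t\lambda_j(D)},\qquad Q_D(t)=\int_{D^2}k_t^D,\qquad P_D(t)=\int_{D^2}p_t .
\]
Each of $H=Z,Q,P$ satisfies
\begin{equation}\label{eq:scaling}
 H_D(t)=t^\beta H_{D/\sqrt t}(1),
\end{equation}
with $\beta=0,\frac n2,\frac n2$ respectively. By \eqref{eq:chain}, $H_D(1)$ is a limit of integrals, over powers of $D$, of even log-concave functions that do not depend on $D$. These are a product of two chains with common endpoints for $Z$, one chain for $Q$, and $p_1$ for $P$. Thus all three have the form required in Theorem~\ref{thm:transfer}.

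Clearly $-t^{-1}\log Z_D(t)\to\lambda_1(D)$ as $t\to\infty$. The gamma integral, Tonelli's theorem, \eqref{eq:torsion}, and \eqref{eq:riesz} give
\begin{gather*}
 \int_0^\infty t^{\sigma-1}Z_D(t)\,dt=\Gamma(\sigma)\zeta_\sigma(D),\qquad\int_0^\infty Q_D(t)\,dt=\tau(D),\\
 \int_0^\infty t^{\frac{q-1}2-1}P_D(t)\,dt=c_{n,q}I_q(D),
\end{gather*}
with $c_{n,q}>0$. The four inequalities of Theorem~\ref{thm:logbm} now follow from Theorem~\ref{thm:transfer}.

\vskip 20pt
\section{\bf Equality conditions}\label{sec:equality}

\subsection{Raising the weight}
The convexity of $|z|^2-\dist(z,C)^2$, used below, is a classical observation of Asplund \cite{Asplund}.

\begin{lemma}\label{lem:raise}
Fix $s,t>0$ and one of the three kernels $G_D=p_t$, $k_t^D$, $k_t^Dk_s^D$. Let
\[
 w(x,y)=\exp\Bigl(\frac{\dist(x-y,2M)^2}{4t}\Bigr)\geqslant1 .
\]
Then
\begin{equation}\label{eq:raise}
 \int_{M^2}G_M\geqslant\Bigl(\int_{K^2}w\,G_K\Bigr)^{1-\theta}\Bigl(\int_{L^2}w\,G_L\Bigr)^\theta .
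\end{equation}
If $K\neq L$, then $w>1$ on a nonempty open subset of $K^2$ or of $L^2$.
\end{lemma}

\begin{proof}
Write $z=x_0-x_j$. Since $|z|^2-\dist(z,2M)^2=\max_{c\in2M}(2z\cdot c-|c|^2)$, the function $-4t\log\bigl(w(x_0,x_j)\pi_{t,j}\bigr)$ equals, up to an additive constant,
\[
 \Bigl(j\sum_{i=1}^j|x_i-x_{i-1}|^2-|z|^2\Bigr)+\max_{c\in2M}\bigl(2z\cdot c-|c|^2\bigr).
\]
The first term is a nonnegative quadratic form by the Cauchy--Schwarz inequality. The second is a maximum of affine functions, and it is even because $M=-M$. So $w\pi_{t,j}$ is even and log-concave, as is its product with a second chain $\pi_{s,j}$ having the same endpoints.

Apply \eqref{eq:power} to these functions, noting that $w=1$ on $M^2$. The choice $j=1$ gives \eqref{eq:raise} for $p_t$. Letting $j\to\infty$ and using \eqref{eq:chain} gives it for the other two kernels.

If $K\neq L$, say $h_K(u)>h_L(u)$, then $h_M(u)<h_K(u)$. Hence some $x\in\intt K$ lies outside $M$, and $w>1$ near $(x,-x)$.
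\end{proof}

\subsection{Equality for the four functionals}

\begin{proof}[End of the proof of Theorem~\ref{thm:logbm}]
Dilates give equality by homogeneity. Conversely, assume equality.

\vskip 3pt
\textbf{Case 1.} $F=\zeta_\sigma$, $\tau$, or $I_q$. Let $H=Z$, $Q$, or $P$ accordingly. Theorem~\ref{thm:transfer}~(i) gives $r>0$ with $H_M(r^\theta)=H_K(1)^{1-\theta}H_L(r)^\theta$. Replacing $L$ by $L/\sqrt r$, we may assume by \eqref{eq:scaling} that $r=1$. Now $H_D(1)$ is the integral over $D^2$ of the positive kernel $k_{1/2}^Dk_{1/2}^D$, $k_1^D$, or $p_1$. If $K\neq L$, Lemma~\ref{lem:raise} gives $H_M(1)>H_K(1)^{1-\theta}H_L(1)^\theta$, a contradiction.

\vskip 3pt
\textbf{Case 2.} $F=\lambda_1$. Dilate $K$ and $L$ so that $\lambda_1(K)=\lambda_1(L)=1$. Then $\lambda_1(M)=1$ too. For $D=K,L,M$, let $\phi_D$ be the positive normalized first eigenfunction. As $\lambda_1$ is simple, $e^sk_s^D(x,y)\to\phi_D(x)\phi_D(y)$ in $L^2(D^2)$ when $s\to\infty$. Take $G_D=k_1^Dk_s^D$ in \eqref{eq:raise}, multiply by $e^{1+s}$, and let $s\to\infty$. The function
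\[
 g_D(x,y)=e\,k_1^D(x,y)\phi_D(x)\phi_D(y)
\]
is positive inside $D^2$ and has integral $1$, so we obtain
\[
 1\geqslant\Bigl(\int_{K^2}w\,g_K\Bigr)^{1-\theta}\Bigl(\int_{L^2}w\,g_L\Bigr)^\theta .
\]
By Lemma~\ref{lem:raise}, the right side exceeds $1$ unless $K=L$.
\end{proof}

\vskip 20pt
\section{\bf A variational principle with one-sided variations}\label{sec:principle}

Let $\F:\Ke\to(0,\infty)$ be increasing and homogeneous of degree one. These two properties make $\F$ continuous. Suppose that a finite even Borel measure $\eta_K$ on $\Sph$ is given for each $K\in\Ke$. Fix numbers $c_1,\ldots,c_{n-1}$, and put $c_0=0$, $c_n=1$. A \emph{normalized box} is an origin-symmetric rectangular box, in any orientation, with half-sides $1=a_1\leqslant\cdots\leqslant a_n$. Consider the following conditions.

\begin{itemize}
\item[\textbf{(L)}] $\F(\comb KL\theta)\geqslant\F(K)^{1-\theta}\F(L)^\theta$ for $K,L\in\Ke$ and $0<\theta<1$, strictly unless $K$ and $L$ are dilates.
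\item[\textbf{(V)}] For $K\in\Ke$ and even continuous $g$,
\[
 \liminf_{t\to0^+}\frac1t\log\frac{\F([h_Ke^{tg}])}{\F(K)}\geqslant\int_{\Sph}g\,d\eta_K .
\]
\item[\textbf{(B)}] For each $\varepsilon>0$ there is $C_\varepsilon$ such that every normalized box $R$ satisfies
\[
 \F(R)\leqslant C_\varepsilon\,a_n^\varepsilon\prod_{i=1}^na_i^{c_i-c_{i-1}} .
\]
There is $c>0$ such that $\F(R)\geqslant c\,r^{1-c_k}$ whenever $1\leqslant k<n$, $a_1=\cdots=a_k=1$, and $a_{k+1}=\cdots=a_n=r$.
\end{itemize}

\begin{theorem}\label{thm:principle}
Assume \textup{(L)}, \textup{(V)}, and \textup{(B)}. Then each $\eta_K$ is a probability measure, and $\eta_K=\eta_L$ exactly when $K$ and $L$ are dilates. An even probability measure $\mu$ equals some $\eta_K$ if and only if $\mu(\Sph\cap\xi)<c_{\dim\xi}$ for all subspaces $\xi$ with $0<\dim\xi<n$.
\end{theorem}

\begin{proof}
Given $K\in\Ke$ and a bounded even function $g$ on $\Sph$, write
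\[
 K_t=[h_Ke^{tg}],\qquad\varphi(t)=\log\F(K_t)\qquad(t\in\R).
\]
From $h_{K_t}\leqslant h_Ke^{tg}$ we get $K_s^{1-\theta}K_t^\theta\subseteq K_{(1-\theta)s+\theta t}$. So $\varphi$ is concave by (L).

\vskip 3pt
\textbf{Step 1.} \emph{Differentiability and uniqueness.} For continuous $g$, condition (V) for $g$ and for $-g$ gives
\[
 \int g\,d\eta_K\leqslant\varphi'(0^+)\leqslant\varphi'(0^-)\leqslant\int g\,d\eta_K .
\]
Thus $\varphi'(0)=\int g\,d\eta_K$. By homogeneity, $\eta_K$ is unchanged when $K$ is dilated, and $g=1$ shows that its mass is $1$. If $L$ is not a dilate of $K$, take $g=\log(h_L/h_K)$. Concavity and (L) give $\varphi'(0)\geqslant2(\varphi(\frac12)-\varphi(0))>\varphi(1)-\varphi(0)$, that is,
\begin{equation}\label{eq:logmink}
 \int_{\Sph}\log\frac{h_L}{h_K}\,d\eta_K>\log\frac{\F(L)}{\F(K)} .
\end{equation}
Adding the same inequality with $K$ and $L$ exchanged shows that $\eta_K\neq\eta_L$.

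\vskip 3pt
\textbf{Step 2.} \emph{Necessity.} As in \cite{LLS}, we stretch $K$ while fixing its projection onto $\xi$. Let $k=\dim\xi$, and let $g$ be the indicator function of $\Sph\setminus\xi$. Let $R_r$ be the box with half-sides $1$ along fixed axes of $\xi$ and $r$ along fixed axes of $\xi^\perp$. Choose $\delta>0$ with $\delta R_1\subseteq K$. Comparing support functions gives $\delta R_{e^t}\subseteq K_t$ for $t\geqslant0$, so $\varphi(t)\geqslant(1-c_k)t-C$ by (B). Concavity improves this to $\varphi(t)-\varphi(0)\geqslant(1-c_k)t$.

For large $t$ we have $K_t\neq K$, while $h_{K_t}=h_K$ on $\xi$. So $K_t$ is not a dilate of $K$, and \eqref{eq:logmink} yields
\[
 t\,\eta_K(\Sph\setminus\xi)\geqslant\int_{\Sph}\log\frac{h_{K_t}}{h_K}\,d\eta_K>\varphi(t)-\varphi(0)\geqslant(1-c_k)t .
\]
Hence $\eta_K(\Sph\cap\xi)<c_k$.

\vskip 3pt
\textbf{Step 3.} \emph{Sufficiency.} Let $\mu$ satisfy the subspace inequalities. Take a minimizing sequence $L_j\in\Ke$ for the dilation invariant functional
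\[
 \Phi(L)=\int_{\Sph}\log h_L\,d\mu-\log\F(L).
\]
By John's theorem, after dilating $L_j$ we have $R_j\subseteq L_j\subseteq nR_j$ for a normalized box $R_j$. Denote its half-sides by $a_{i,j}$ and its unit axes by $e_{i,j}$.

Suppose that $A_j=\log a_{n,j}$ is unbounded. Along a subsequence, $A_j\to\infty$, $e_{i,j}\to e_i$, and $A_j^{-1}\log a_{i,j}\to s_i$, where $0=s_1\leqslant\cdots\leqslant s_n=1$. Let $\xi_k=\operatorname{span}\{e_1,\ldots,e_k\}$ and $\delta_k=c_k-\mu(\Sph\cap\xi_k)$. Then $\delta_0=\delta_n=0$, and the other $\delta_k$ are positive.

A unit vector $u\in\xi_i\setminus\xi_{i-1}$ has $u\cdot e_i\neq0$ and $h_{L_j}(u)\geqslant a_{i,j}|u\cdot e_{i,j}|$. Therefore $\liminf_jA_j^{-1}\log h_{L_j}(u)\geqslant s_i$. Since $h_{L_j}\geqslant1$, Fatou's lemma applies, and together with (B) it gives
\[
 \liminf_{j\to\infty}\frac{\Phi(L_j)}{A_j}\geqslant\sum_{i=1}^ns_i(\delta_{i-1}-\delta_i)=\sum_{k=1}^{n-1}(s_{k+1}-s_k)\delta_k>0 .
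\]
Then $\Phi(L_j)\to+\infty$, which is impossible for a minimizing sequence.

So the $L_j$ lie between two fixed balls centered at the origin, and Blaschke's selection theorem provides a minimizer $K\in\Ke$. For even continuous $g$ and all $t$,
\[
 0\leqslant\Phi(K_t)-\Phi(K)\leqslant t\int g\,d\mu-\varphi(t)+\varphi(0).
\]
Hence $\int g\,d\mu=\varphi'(0)=\int g\,d\eta_K$. Both measures are even, so $\mu=\eta_K$.
\end{proof}

\vskip 20pt
\section{\bf The logarithmic Minkowski problems}\label{sec:mink}

Fix a row of the table. With $m_K$ as in \eqref{eq:cone}, put
\[
 \F=F^{1/d},\qquad\eta_K=\frac{m_K}{|d|\,F(K)} .
\]
Condition (L) is Theorem~\ref{thm:logbm}. We check (V) and (B).

\subsection{One-sided variation formulas}
The first lemma is the easy half of Hadamard's formula.

\begin{lemma}\label{lem:hadamard}
Let $K\in\Ke$. Then $\rho\in L^1(\partial K)$. If $X\in C_c^\infty(\R^n;\R^n)$ and $K_t\in\Ke$ contains $(\mathrm{id}+tX)(K)$ for all small $t>0$, then
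\[
 \liminf_{t\to0^+}\frac1t\log\frac{\F(K_t)}{\F(K)}\geqslant\frac1{|d|\,F(K)}\int_{\partial K}(X\cdot\nu)\,\rho\dH .
\]
\end{lemma}

\begin{proof}
Let $(u,W)$ be $(\phi_j,\lambda_j\phi_j^2)$ or $(u_K,2u_K)$. The divergence theorem for the $W^{1,1}$ field $2(X\cdot\nabla u)\nabla u+(W-|\nabla u|^2)X$ gives Rellich's identity
\begin{equation}\label{eq:rellich}
 \int_K\Bigl(2\,DX\nabla u\cdot\nabla u+(W-|\nabla u|^2)\dv X\Bigr)=\int_{\partial K}(X\cdot\nu)|\partial_\nu u|^2\dH .
\end{equation}
For $u=\phi_j$ and a field equal to $x$ on $K$, the left side is $2\lambda_j$. Since $x\cdot\nu\geqslant\min h_K>0$, summing over $j$ shows that $\rho\in L^1(\partial K)$ for $\zeta_\sigma$. Integrability is clear in the other cases.

For small $t$, the map $T_t=\mathrm{id}+tX$ is a diffeomorphism of $\R^n$. Put $J_t=\det DT_t$ and $B_t=(DT_t)^{-\mathsf T}$. These are smooth in $(t,x)$, and their $t$-derivatives at $0$ are $\dv X$ and $-DX^{\mathsf T}$. The trial functions below are extended by zero from $T_t(K)$ to $K_t$.

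\vskip 3pt
\textbf{Case 1.} $F=\tau$. Insert $u_K\circ T_t^{-1}$ in \eqref{eq:torsion}. By \eqref{eq:rellich},
\[
 \tau(K_t)\geqslant\int_K\bigl(2u_K-|B_t\nabla u_K|^2\bigr)J_t=\tau(K)+t\int_{\partial K}(X\cdot\nu)\rho\dH+O(t^2).
\]

\textbf{Case 2.} $F=\lambda_1$ or $\zeta_\sigma$. The functions $v_j=(\phi_jJ_t^{-1/2})\circ T_t^{-1}$ lie in $H_0^1(\intt K_t)$ and are orthonormal in $L^2$. Their energies are
\[
 E_j=\int_{K_t}|\nabla v_j|^2=\int_K\bigl|B_t\bigl(\nabla\phi_j-\tfrac12\phi_j\nabla\log J_t\bigr)\bigr|^2=\lambda_j-tb_j+O(t^2\lambda_j),
\]
where $\lambda_j=\lambda_j(K)$ and
\[
 b_j=\int_K\bigl(2\,DX\nabla\phi_j\cdot\nabla\phi_j+\phi_j\nabla\phi_j\cdot\nabla\dv X\bigr)=O(\lambda_j).
\]
The constants do not depend on $j$, because $\|\phi_j\|_{H^1}^2\leqslant(1+\lambda_1^{-1})\lambda_j$. Testing the eigenvalue equation with $\phi_j\dv X$ turns $b_j$ into the left side of \eqref{eq:rellich}. Thus $b_j=\int_{\partial K}(X\cdot\nu)|\partial_\nu\phi_j|^2\dH$. The claim for $\lambda_1$ follows from $\lambda_1(K_t)\leqslant E_1$.

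For $\zeta_\sigma$ we use the argument of Peierls' inequality. Let $P_{ij}$ be the square of the $i$th coefficient of $v_j$ in an orthonormal eigenbasis of $K_t$. Then $E_j=\sum_iP_{ij}\lambda_i(K_t)$, $\sum_iP_{ij}=1$, and $\sum_jP_{ij}\leqslant1$. By Jensen's inequality,
\[
 \zeta_\sigma(K_t)\geqslant\sum_{i,j}P_{ij}\lambda_i(K_t)^{-\sigma}\geqslant\sum_jE_j^{-\sigma}=\zeta_\sigma(K)+t\sigma\sum_j\lambda_j^{-\sigma-1}b_j+O(t^2).
\]
The coefficient of $t$ is $\int_{\partial K}(X\cdot\nu)\rho\dH$, as required.

\vskip 3pt
\textbf{Case 3.} $F=I_q$. By \eqref{eq:riesz}, and since $X$ is Lipschitz,
\begin{align*}
 I_q(K_t)&\geqslant\kappa\int_{K^2}|T_tx-T_ty|^{-\gamma}J_t(x)J_t(y)\,dx\,dy\\
 &=I_q(K)+t\kappa\int_{K^2}\dv_{(x,y)}\frac{(X(x),X(y))}{|x-y|^\gamma}\,dx\,dy+O(t^2).
\end{align*}
The divergence is $O(|x-y|^{-\gamma})$, because the gradient of the kernel is paired with $X(x)-X(y)$. This integrable bound holds uniformly when $|x-y|^2$ is replaced by $|x-y|^2+\varepsilon$. Apply the divergence theorem on $K^2$ and let $\varepsilon\to0$. The coefficient of $t$ is again $\int_{\partial K}(X\cdot\nu)\rho\dH$.
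\end{proof}

Next we fit smooth deformations of $K$ inside the Wulff shapes.

\begin{lemma}\label{lem:V}
Condition \textup{(V)} holds.
\end{lemma}

\begin{proof}
Let $N=\{(x,u)\in K\times\Sph:x\cdot u=h_K(u)\}$, a compact set. Suppose that $\chi\in C_c^\infty(\R^n)$ satisfies $\chi(x)<g(u)$ on $N$. We claim that, for small $t>0$,
\[
 (1+t\chi(x))\,x\cdot u\leqslant(1+tg(u))\,h_K(u)\qquad\text{on }K\times\Sph .
\]
This is clear where $\chi(x)<g(u)$. The remaining pairs form a compact set disjoint from $N$. There $h_K(u)-x\cdot u$ has a positive lower bound, and the claim follows. Since $1+tg\leqslant e^{tg}$, Lemma~\ref{lem:hadamard} applies to $X(x)=\chi(x)x$ and $K_t=[h_Ke^{tg}]$. So the lower limit in (V) is at least
\begin{equation}\label{eq:chi}
 \frac1{|d|\,F(K)}\int_{\partial K}\chi(x)\,(x\cdot\nu)\,\rho\dH .
\end{equation}

To choose $\chi$, consider the continuous functions
\[
 g_m(x)=\min_{(y,u)\in N}\bigl(g(u)+m|x-y|\bigr).
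\]
They satisfy $g_m(x)\leqslant g(u)$ on $N$, and $|g_m|\leqslant\max|g|$ on $\partial K$. If $x\in\partial K$ has a unique normal, the minimizing pairs converge to $(x,\nu(x))$ by compactness of $N$, so $g_m(x)\to g(\nu(x))$. Take $\chi\in C_c^\infty(\R^n)$ with $g_m-\frac1m<\chi<g_m$ on $K$, and let $m\to\infty$. By dominated convergence, \eqref{eq:chi} tends to $\int g\,d\eta_K$.
\end{proof}

\subsection{Estimates on boxes}
We write $\asymp$ for two-sided bounds whose constants depend only on $n$ and $\sigma$.

\begin{lemma}\label{lem:B}
Condition \textup{(B)} holds with the numbers $c_k$ of the table.
\end{lemma}

\begin{proof}
Let $R$ be a normalized box. Its eigenvalues are $\frac{\pi^2}4|y|^2$, where $y=(m_1/a_1,\ldots,m_n/a_n)$ and the $m_i$ are positive integers. In particular, $\lambda_1(R)\asymp1$. For a vector $l$ of positive integers, the cube $\prod_i(l_i-1,l_i]$ contains $\asymp a_1\cdots a_n$ of these points. They satisfy $|y|\asymp|l|$, since $y_1\geqslant1$. Hence
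\[
 \zeta_\sigma(R)\asymp a_1\cdots a_n\sum_l|l|^{-2\sigma}\asymp a_1\cdots a_n .
\]
The first eigenfunction is a product of cosines, and $(\int_R\phi_1)^2=(8/\pi^2)^n|R|$. The series in \eqref{eq:torsion} lies between its first term and $|R|/\lambda_1(R)$, so $\tau(R)\asymp a_1\cdots a_n$. As $a_1=1$, in the first three rows we have $\F(R)\asymp\prod_ia_i^{c_i-c_{i-1}}$, which contains (B).

For $I_q$, put $d_i=\min\{i,q-1\}-\min\{i-1,q-1\}\in[0,1]$, so that $1+d_i=(n+q-1)(c_i-c_{i-1})$. For $0<\varepsilon<1$, the numbers $\gamma_i=(1-\varepsilon)(1-d_i)+\varepsilon\gamma/n$ lie in $(0,1)$ and have sum $\gamma$. Thus $|x-y|^{-\gamma}\leqslant\prod_i|x_i-y_i|^{-\gamma_i}$ in the coordinates of $R$, and \eqref{eq:riesz} gives the upper bound
\[
 I_q(R)\leqslant C_\varepsilon\prod_ia_i^{2-\gamma_i}\leqslant C_\varepsilon\,a_n^{n\varepsilon}\prod_ia_i^{1+d_i} .
\]
Now let $k$ half-sides equal $1$ and the others equal $r$. The pairs with $|x-y|\leqslant1$ contribute at least $c\,r^{n-k}$ to \eqref{eq:riesz}. All pairs have $|x-y|\leqslant2\sqrt n\,r$, so also $I_q(R)\geqslant c\,r^{2(n-k)-\gamma}$. The larger of these two exponents is $(n+q-1)(1-c_k)$.
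\end{proof}

\subsection{Proof of Theorem~\ref{thm:mink}}
By Theorem~\ref{thm:logbm} and Lemmas~\ref{lem:hadamard}--\ref{lem:B}, Theorem~\ref{thm:principle} applies. The cone measure is a fixed positive multiple of $m_K$, so it is enough to consider the equation $m_K=\mu$. Since $\eta_K$ has mass $1$, this equation is equivalent to
\[
 \eta_K=\frac\mu{\mu(\Sph)}\qquad\text{and}\qquad|d|\,F(K)=\mu(\Sph).
\]
The first equation is solvable exactly under the stated subspace inequalities, and its solutions are then the dilates of one body. As $d\neq0$, exactly one of these dilates satisfies the second equation. \qed

\vskip 20pt
\end{document}
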